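# Smooth Approximation of Demand under the Weak Axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kihlstrom, Mas-Colell, and Sonnenschein (1976) showed that a negative definite Slutsky matrix is sufficient for Samuelson's weak axiom and that a negative semidefinite one is necessary. Neither implication can be reversed. We show that this gap disappears under approximation: every continuously differentiable demand function with a negative semidefinite Slutsky matrix is a limit of real-analytic ones whose Slutsky matrix is negative definite at all budgets. No symmetry and no preference is assumed. Differentiability can be replaced by the condition that an income change of size $\delta$ moves demand by $o(\sqrt\delta)$, which covers all continuous demand for normal goods. For arbitrary continuous demand, we obtain approximants that satisfy the weak axiom and are Hölder continuous with exponent $1/2$. Whether these can always be made smooth remains open.

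## 1 Introduction

Samuelson (1938) proposed to base demand theory on the weak axiom of revealed preference. Kihlstrom, Mas-Colell, and Sonnenschein (1976) (henceforth KMS) determined its differential content. For continuously differentiable demand, they established the chain

$$
\text{negative definiteness}\ \Longrightarrow\ \text{weak axiom}\ \Longrightarrow\ \text{negative semidefiniteness},
$$

where the two ends refer to the Slutsky matrix. They also showed that both implications are strict, and that negative semidefiniteness is equivalent to a slightly weaker condition, the *weak weak axiom*.

This leaves open whether the three conditions describe different behavior or differ only in borderline cases. For a utility maximizer the answer is known. Kannai (1974) and Mas-Colell (1974) showed that convex preferences can be approximated by smooth ones, and Chiappori and Rochet (1987) obtained smooth rationalizations of finite data. These arguments use indifference surfaces or utility numbers, which the weak axiom does not supply.

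The usual smoothing devices also fail, because the weak axiom is not preserved by averaging. In Table 1, income is 24. Each consumer obeys the axiom, but each of the two average bundles costs only 21 at the other price vector. Hence neither convolution nor mixing with a well-behaved demand function is guaranteed to preserve the axiom.

*Table 1: Averaging and the weak axiom*

| | Prices $(1,2)$ | Prices $(2,1)$ |
|---|---|---|
| Consumer I | $(0,12)$ | $(6,12)$ |
| Consumer II | $(12,6)$ | $(12,0)$ |
| Average | $(6,9)$ | $(9,6)$ |

Nor can one simply fill in the gaps of a finite sample. As Aguiar, Hjertstrand, Serrano, and Evren (2025) point out, data that satisfy the weak axiom may leave no consistent choice at a new budget.

The objective of this paper is to develop an approximation theory that uses the weak axiom alone. Our main result applies to continuous demand functions whose response to an income change of size $\delta$ is $o(\sqrt\delta)$. Such a function satisfies the *weak weak axiom* if and only if it is a limit of real-analytic demand functions with a negative definite Slutsky matrix at every budget. In particular, the three conditions of KMS have the same closure in the class that they studied.

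The proof uses a duality. The weak axiom treats prices and quantities symmetrically, so an operation that preserves it can be applied either to demand or to inverse demand. The same duality gives our second result, which needs no condition on income effects. Every continuous demand function that satisfies the *weak weak axiom* is a limit of locally $1/2$-Hölder demand functions that satisfy the weak axiom. The two results do not quite meet, and we do not settle smooth approximation for every continuous demand function.

A related literature studies nontransitive preferences that generate demand obeying the weak axiom (Shafer 1974; Quah 2006; Aguiar et al. 2025). Al-Najjar (1993) examined smooth preferences of this kind. We take demand as the primitive and do not assume that a convex preference generates it.

Section 2 gives the setup and the main theorem. Section 3 treats arbitrary continuous demand. Section 4 discusses genericity and the remaining case. The Appendix contains the proofs.

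## 2 Smooth approximation

### 2.1 Framework

There are $L\ge2$ goods. Let $P=\mathbb R^L_{++}$. A *demand function* is a continuous map $h:P\to\mathbb R^L_+$ such that $p\cdot h(p)=1$ for all $p$. Demand at income $w>0$ is $h(p,w)=h(p/w)$, and we set $h(p,0)=0$. Convergence means uniform convergence on compact subsets of $P$.

If $h$ is $C^1$, its *Slutsky matrix* is

$$
S(p,w)=D_ph(p,w)+\partial_wh(p,w)\,h(p,w)^\top .
$$

It is homogeneous of degree $-1$ and satisfies $Sp=0$ and $p^\top S=0$.

### 2.2 Axioms

The first two axioms are due to KMS and Samuelson, respectively. The third also rules out choosing the same bundle at two different budgets.

**Axiom 1** (Weak Weak Axiom). If $p\cdot h(q)<1$, then $q\cdot h(p)>1$.

**Axiom 2** (Weak Axiom). If $p\cdot h(q)\le1$ and $h(p)\ne h(q)$, then $q\cdot h(p)>1$.

**Axiom 3** (Strict Weak Axiom). If $p\cdot h(q)\le1$ and $p\ne q$, then $q\cdot h(p)>1$.

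**Axiom 4** (Negative Definiteness). The function $h$ is $C^1$, and $v\cdot S(p,1)v<0$ for all $p\in P$ and all $v$ that are not multiples of $p$.

Each axiom implies the preceding one (see Appendix A1 for the last implication). It is convenient to write

$$
M_h(p,q)=\max\{p\cdot h(q),\ q\cdot h(p)\}-1 .
$$

The *strict weak axiom* says that $M_h(p,q)>0$ whenever $p\neq q$. The *weak weak axiom* is equivalent to $M_h\ge0$. Indeed, if $p\cdot h(q)<1$ and $q\cdot h(p)\le1$, then continuity gives $M_h(p,\lambda q)<0$ for $\lambda$ slightly below $1$. It follows that the *weak weak axiom* is preserved under limits.

### 2.3 Approximation

Our only regularity assumption beyond continuity concerns income.

**Definition 1.** A demand function $h$ is ***tame*** if

$$
|h(p,w)-h(p,w')|=o\big(|w-w'|^{1/2}\big)\quad\text{as }|w-w'|\to0,
$$

uniformly on compact subsets of $P\times\mathbb R_{++}$.

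Every $C^1$ demand function is tame. So is every demand function for which all goods are normal, because the budget identity then gives $|h(p,w)-h(p,w')|\le|w-w'|/\min_i p_i$.

**Theorem 1.** *A tame demand function $h$ satisfies the weak weak axiom if and only if it is a limit of real-analytic demand functions $h_n:P\to P$ that satisfy negative definiteness. If $h$ is $C^r$ for a positive integer $r$, the derivatives up to order $r$ can be made to converge as well.*

We explain the three steps of the proof. Let $e(p)=(p_1\cdots p_L)^{1/L}$. For $\varepsilon>0$, define the *shift* of $h$ by

$$
h^\varepsilon(p)=h\big(p,\,1-t_p\,e(p)\big)+t_p\nabla e(p),\qquad t_p=\min\{\varepsilon,\,1/e(p)\}. \tag{1}
$$

This consumer first buys the cheapest bundle that attains a small Cobb–Douglas utility level, or gets as close to that level as she can afford. She spends the remainder according to $h$. Adding an expenditure function is a familiar perturbation in utility theory. Unlike mixing, it also works without a utility function: where $\varepsilon e(p)<1$, it simply adds $\varepsilon D^2e(p)$ to the Slutsky matrix. This creates a strict margin.

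The second step is convolution. Averaging over an income window of length $\delta$ changes the Slutsky inequality by the income derivative of the covariance of demand within the window. That derivative is at most of order $(\text{oscillation})^2/\delta$. For tame demand it tends to zero, so the margin absorbs it.

These two steps give an approximant on a compact set of budgets. For differentiable demand, that much is elementary. The third step extends the approximant to all budgets while keeping consumption positive. We first glue it to a CES demand at low prices. We then invert it, glue the inverse to a Cobb–Douglas inverse demand at low quantities, and invert again.

**Remark 1.** The covariance term is the one in Härdle, Hildenbrand, and Jerison (1991). We estimate it by the commutator method of Constantin, E, and Titi (1994). To use it without derivatives, we write the axiom in terms of level sets, as in the kinetic formulation of conservation laws (Lions, Perthame, and Tadmor 1994). A related inequality for quantiles of demand appears in Dette, Hoderlein, and Neumeyer (2016).

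## 3 Continuous demand and the dual shift

We now drop tameness. The shift (1) is still defined, and it turns out to be a homeomorphism of $P$ that satisfies the *strict weak axiom*.

Its inverse $g$ is formally a demand function, with the roles of prices and quantities exchanged. Moreover,

$$
M_g\big(h^\varepsilon(p),h^\varepsilon(q)\big)=M_{h^\varepsilon}(p,q). \tag{2}
$$

We may therefore shift $g$ and invert the result. This *dual shift* plays the role that Yosida regularization plays for monotone operators. A margin for inverse demand becomes a modulus of continuity for demand.

**Theorem 2.** *A demand function satisfies the weak weak axiom if and only if it is a limit of demand functions that satisfy the strict weak axiom and are locally Hölder continuous with exponent $1/2$.*

Thus, among all continuous demand functions, the *weak weak axiom* describes exactly the closure of Samuelson's axiom.

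## 4 Discussion

### 4.1 Genericity

For an integer $r\ge0$, let $\mathcal D^r$ be the set of $C^r$ demand functions that satisfy the *weak weak axiom*. Give it the topology of $C^r$ convergence on compact sets. It is a closed subset of a Fréchet space, and hence a Baire space.

**Corollary 1.** *The functions that satisfy the strict weak axiom form a dense $G_\delta$ subset of $\mathcal D^0$. For $r\ge1$, those that satisfy negative definiteness form a dense $G_\delta$ subset of $\mathcal D^r$.*

The counterexamples to the converses of the KMS implications are therefore exceptional. Of course, Theorem 1 also shows that they cannot be detected by measuring demand with any positive error.

### 4.2 The remaining case

By Theorem 2, smooth approximation of all continuous demand would follow from smooth approximation of locally $1/2$-Hölder demand. Such functions have income responses of size $O(\sqrt\delta)$, while Theorem 1 requires $o(\sqrt\delta)$. At this endpoint our bound on the convolution error stays finite but need not tend to zero, so a small shift need not absorb it. We do not know whether Theorem 1 holds without tameness.

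## Appendix

### A1. Fields, inversion, and gluing

We use the following facts about $e$. By the inequality of arithmetic and geometric means and direct differentiation,

$$
p\cdot x\ge L\,e(p)e(x),\qquad \partial_ie(p)=\frac{e(p)}{Lp_i},\qquad p\cdot\nabla e(p)=e(p),\qquad e(\nabla e(p))=\frac1L .
$$

Moreover, $v\cdot D^2e(p)v$ equals $-e(p)$ times the variance of the $L$ numbers $v_i/p_i$. It is therefore negative unless $v$ is a multiple of $p$.

A *field* is a $C^\infty$ map $F$ from an open subset of $P$ into $P$. It is *normalized* if $p\cdot F(p)=1$, and *definite* if

$$
v\cdot DF(p)v<0\quad\text{whenever }v\ne0\text{ and }v\cdot F(p)=0. \tag{3}
$$

Multiplication by a smooth positive function preserves (3). In particular, normalizing a definite field keeps it definite.

For a demand function or a normalized field $F$, condition (3) is equivalent to negative definiteness of the Slutsky matrix. To see this, note that $S(p,1)v=DF(p)v$ when $v\cdot F(p)=0$, and that every vector is such a $v$ plus a multiple of $p$.

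Suppose that (3) holds along the segment from $p$ to $q\ne p$, and put $v=q-p$. The function $t\mapsto v\cdot F(p+tv)$ has a negative derivative at each of its zeros. Hence

$$
v\cdot F(p)\le0\ \Longrightarrow\ v\cdot F(q)<0. \tag{4}
$$

This is the argument of KMS, and it shows that Axiom 4 implies Axiom 3.

For $x\in P$, let $\Sigma_x=\{p\in P:p\cdot x=1\}$. A map $F$ *blows up on* $\Sigma_x$ if $|F(p)|\to\infty$ as $\min_i p_i\to0$ within $\Sigma_x$.

**Lemma 1.** *Let $F:\Sigma_x\to\mathbb R^L_+$ be continuous, satisfy $p\cdot F(p)=1$, and blow up on $\Sigma_x$. Then $F(p)=x$ for some $p\in\Sigma_x$.*

*Proof.* The function $Z(p)=F(p/(p\cdot x))-x$ on $P$ is continuous, homogeneous of degree zero, and bounded below. It satisfies $p\cdot Z(p)=0$. Its largest coordinate tends to infinity as $p$ tends to a nonzero boundary point of $P$. Any function with these properties has a zero (Mas-Colell, Whinston, and Green 1995, Proposition 17.C.1). ∎

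**Lemma 2.** *Let $F$ be a normalized definite field on $U$, and let $X\subset P$ be open. Suppose that for each $x\in X$, we have $\Sigma_x\subset U$ and $F$ blows up on $\Sigma_x$. Then each $x\in X$ has exactly one preimage $G(x)$ under $F$, and $G$ is a normalized definite field on $X$.*

*Proof.* Lemma 1 gives existence. Every preimage of $x$ lies in the convex set $\Sigma_x$. Two distinct preimages $p,q$ would satisfy $(q-p)\cdot F(p)=(q-p)\cdot F(q)=0$, contrary to (4).

Differentiating $p\cdot F(p)=1$ gives

$$
v\cdot F(p)=-p\cdot DF(p)v. \tag{5}
$$

If $DF(p)v=0$, then $v\cdot F(p)=0$, and (3) forces $v=0$. Thus $F$ is a local diffeomorphism. By uniqueness, $G$ coincides with its local inverses and is smooth. Clearly $x\cdot G(x)=1$.

Finally, let $p=G(x)$ and let $\xi\ne0$ satisfy $\xi\cdot p=0$. Put $v=DG(x)\xi$, so that $\xi=DF(p)v$. By (5), $v\cdot F(p)=0$. Hence $\xi\cdot DG(x)\xi=v\cdot DF(p)v<0$. ∎

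**Lemma 3.** *Let $U\subset P$ be open and let $b_0<a$. Let $\rho:P\to\mathbb R$ be smooth, with $\nabla\rho\in P$ and $D^2\rho$ negative definite everywhere. Let $F$ be a definite field whose domain contains $U\cap\{\rho>b_0\}$ and a compact set $Z$. Suppose that $v\cdot DF(p)v\le0$ for all $v$ and all $p\in(U\cap\{b_0<\rho<a\})\setminus Z$.*

*Then there are $b\in(b_0,a)$ and a smooth function $\theta:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,b]$ and to $1$ on $[a,\infty)$, such that*

$$
\widetilde F=\theta(\rho)F+(1-\theta(\rho))\nabla\rho
$$

*is a definite field on $U$.*

*Proof.* There are $C_1,s_0>0$ such that, on $Z$ and for all $v\ne0$,

$$
v\cdot DFv\le C_1(v\cdot F)^2,\qquad s_0\,|v\cdot DFv|<-\,v\cdot D^2\rho\,v. \tag{6}
$$

The second inequality follows from compactness. The first is the lemma of Finsler and Debreu (see Debreu 1952): on the compact set of pairs $(p,v)$ with $p\in Z$, $|v|=1$, and $v\cdot DFv\ge0$, condition (3) keeps $(v\cdot F)^2$ away from zero.

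Choose $b\in(b_0,a)$ with $8s_0/(a-b)\ge C_1$. On $(b,a)$, define

$$
s(\rho)=\exp\Big(\frac1{1-\lambda}-\frac1\lambda\Big),\qquad \lambda=\frac{\rho-b}{a-b},\qquad \theta=\frac{s}{1+s}.
$$

Then $\theta$ extends smoothly as required. Since $\lambda^{-2}+(1-\lambda)^{-2}\ge8$, we have $s'\ge 8s/(a-b)$.

Where $\rho\ge a$, the field $\widetilde F$ and its derivative agree with those of $F$. Where $\rho\le b$, they agree with those of $\nabla\rho$. In between, $\widetilde F$ is a positive multiple of $H=s(\rho)F+\nabla\rho$. If $v\ne0$ and $v\cdot H=0$, then $v\cdot\nabla\rho=-s\,v\cdot F$, and so

$$
v\cdot DHv=s\big[v\cdot DFv-s'(v\cdot F)^2\big]+v\cdot D^2\rho\,v .
$$

Outside $Z$, the bracket is nonpositive by hypothesis. On $Z$, if $s\ge s_0$, then $s'\ge C_1$, and the bracket is nonpositive by (6). On $Z$, if $s<s_0$, the second inequality in (6) applies. In every case $v\cdot DHv<0$. ∎

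### A2. Proof of Theorem 1

The "if" part holds because Axiom 4 implies the *weak weak axiom*, which is preserved under limits. For the converse, let $h$ be tame and satisfy the *weak weak axiom*.

#### A2.1 The Slutsky inequality without derivatives

Take good $L$ as numeraire. Let $\Omega=\mathbb R^{L-1}_{++}\times\mathbb R_{++}$, and let $u(y,z)$ consist of the first $L-1$ coordinates of $h((y,1),z)$.

**Lemma 4.** *For $v\in\mathbb R^{L-1}$, the function $\phi=v\cdot u$ satisfies*

$$
v\cdot\nabla_y\phi+\tfrac12\,\partial_z(\phi^2)\le0 \tag{7}
$$

*on $\Omega$ in the sense of distributions.*

*Proof.* Fix $c\in\mathbb R$ and $t>0$. Let $x$ and $x'$ be the bundles demanded at two points $(y,z)$ and $(y+tv,z+tc)$ of $\Omega$. Suppose that $\phi(y,z)\le c<\phi(y+tv,z+tc)$. Then

$$
(y+tv,1)\cdot x=z+t\phi(y,z)\le z+tc,
$$

$$
(y,1)\cdot x'=z+tc-t\phi(y+tv,z+tc)<z .
$$

This violates the *weak weak axiom*. Hence $\chi_c=\mathbf 1\{\phi>c\}$ is nonincreasing in the direction $(v,c)$. For every nonnegative test function $\zeta$, it follows that

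$$
\int\chi_c\,\big(v\cdot\nabla_y\zeta+c\,\partial_z\zeta\big)\ge0 .
$$

Choose $R$ with $|\phi|<R$ on the support of $\zeta$, and integrate over $c\in[-R,R]$. On that support,

$$
\int_{-R}^R\chi_c\,dc=\phi+R,\qquad \int_{-R}^R c\,\chi_c\,dc=\frac{\phi^2-R^2}{2}.
$$

The constants contribute nothing against derivatives of $\zeta$, and (7) follows. ∎

#### A2.2 Smoothing on a compact set

**Lemma 5.** *Let $\varepsilon>0$, and let $C\subset\{p\in P:\varepsilon e(p)<1\}$ be compact. There are normalized definite fields, each defined near $C$, that converge to $h^\varepsilon$ uniformly on $C$. If $h$ is $C^r$, they converge in $C^r$.*

*Proof.* As $p$ ranges over $C$, the point

$$
(y,z)=\big((p_1,\dots,p_{L-1})/p_L,\ (1-\varepsilon e(p))/p_L\big) \tag{8}
$$

ranges over a compact set $\Omega_0\subset\Omega$. Fix a compact neighborhood of $\Omega_0$ in $\Omega$. All kernels below are narrow enough to use only values of $u$ in this neighborhood.

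Let $k$ be a smooth probability density supported in $[-1,1]$. Let $\kappa$ be the product of $\delta^{-1}k(z/\delta)$ and a smooth probability density in $y$ supported in a ball of radius $\sigma\le\delta$. Choose $\sigma$ so small that moving $y$ by at most $2\sigma$ changes $u$ by at most $\delta$.

By tameness, the oscillation of $u$ over the support of $\kappa(\xi-\cdot)$ is at most some $\omega_\delta=o(\sqrt\delta)$, uniformly in $\xi\in\Omega_0$. Also, $\int|\partial_z\kappa|=C_0/\delta$, where $C_0=\int|k'|$.

Put $\bar u=u*\kappa$ and $\bar\phi=v\cdot\bar u$. Convolving (7) with $\kappa$ and using $\int\partial_z\kappa=0$, we obtain, at each $\xi\in\Omega_0$,

$$
\begin{aligned}
v\cdot\nabla_y\bar\phi+\bar\phi\,\partial_z\bar\phi
&\le-\tfrac12\big[\partial_z(\phi^2*\kappa)-2\bar\phi\,\partial_z\bar\phi\big]\\
&=-\tfrac12\int\partial_z\kappa(\xi-\xi')\,\big(\phi(\xi')-\bar\phi(\xi)\big)^2\,d\xi'\\
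&\le\frac{C_0\,\omega_\delta^2}{2\delta}\,|v|^2 .
\end{aligned}\tag{9}
$$

The last coefficient tends to zero with $\delta$.

Define $\bar h((y,1),z)=(\bar u,\ z-y\cdot\bar u)$, and extend it homogeneously of degree zero. This map is smooth and satisfies the budget identity. If $\bar S$ denotes its Slutsky matrix, the left side of (9) is $(v,0)\cdot\bar S((y,1),z)(v,0)$. Now set

$$
F(p,w)=\bar h\big(p,\,w-\varepsilon e(p)\big)+\varepsilon\nabla e(p).
$$

This map is also homogeneous of degree zero and satisfies the budget identity. Writing $\bar h$ and its derivatives at $(p,w-\varepsilon e(p))$, its Slutsky matrix is

$$
D_p\bar h-\varepsilon\,\partial_w\bar h\,\nabla e^\top+\varepsilon D^2e+\partial_w\bar h\,(\bar h+\varepsilon\nabla e)^\top=\bar S+\varepsilon D^2e .
$$

At $(p,1)$ with $p\in C$, this equals $p_L^{-1}\big[\bar S((y,1),z)+\varepsilon D^2e(y,1)\big]$, with $(y,z)$ given by (8).

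A nonzero vector $(v,0)$ is never a multiple of $(y,1)$. Hence there is $c_0>0$ such that $(v,0)\cdot D^2e(y,1)(v,0)\le-c_0|v|^2$ on $\Omega_0$. By (9), for small $\delta$ the Slutsky form of $F$ is negative on every nonzero $(v,0)$. Every vector is some $(v,0)$ plus a multiple of $p$, so the Slutsky matrix is negative definite on $C$.

As $\delta\to0$, the maps $F(\cdot,1)$ converge to $h^\varepsilon$ uniformly on $C$, and in $C^r$ if $h$ is $C^r$. Since $h^\varepsilon$ is strictly positive, they are eventually strictly positive on $C$. By continuity, positivity and definiteness hold on a neighborhood of $C$. ∎

#### A2.3 Extension to all budgets

Fix a compact set $K\subset P$ and $\varepsilon>0$ with $\varepsilon e<1$ on $K$. We construct a normalized definite field on all of $P$ that is arbitrarily close to $h^\varepsilon$ on $K$.

On $K$, the bundle $h^\varepsilon(p)$ is $\varepsilon\nabla e(p)$ plus a nonzero nonnegative vector. Hence $L\,e(h^\varepsilon(p))>\varepsilon$. We can therefore choose $c<1/\varepsilon$ such that

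$$
e(p)<c\quad\text{and}\quad L\,e(h^\varepsilon(p))>1/c\qquad\text{for all }p\in K. \tag{10}
$$

*Low prices.* Let $\rho_1(p)=-\sum_i1/p_i$. Choose $a<\min_K\rho_1$ and $b_0=a-1$. The set

$$
C=\{p\in P:e(p)\le c,\ \rho_1(p)\ge b_0\}
$$

is compact, because its coordinates are bounded away from zero and their product is bounded above. Lemma 5 gives a normalized definite field $F_1$ near $C$, as close to $h^\varepsilon$ as we wish. We may assume that (10) holds with $F_1$ in place of $h^\varepsilon$.

Apply Lemma 3 with $U=\{e<c\}$, $\rho=\rho_1$, and $Z=C$, and normalize the result. We obtain a definite field $F_2$ on $U$ that equals $F_1$ near $K$. For some $b\in(b_0,a)$, it is the CES demand

$$
F_2(p)_i=\frac{p_i^{-2}}{\sum_jp_j^{-1}}\qquad\text{on }U\cap\{\rho_1\le b\}. \tag{11}
$$

On $U\cap\{\rho_1>b\}\subset C$, it is a normalized convex combination of $F_1$ and $\nabla\rho_1$. Its values there lie in a compact set $C'\subset P$.

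*First inversion.* Let $X=\{x\in P:L\,e(x)>1/c\}$, which contains $F_2(K)$. If $x\in X$ and $p\in\Sigma_x$, then

$$
1=p\cdot x\ge L\,e(p)e(x)>e(p)/c,
$$

so $\Sigma_x\subset U$. As $\min_i p_i\to0$, formula (11) applies and gives $|F_2(p)|\ge1/(L\min_i p_i)$. Thus $F_2$ blows up on $\Sigma_x$. Lemma 2 gives a normalized definite inverse $G$ on $X$.

For $x\in X\setminus C'$, formula (11) holds at $G(x)$, and hence $G(x)_i=x_i^{-1/2}/\sum_j\sqrt{x_j}$. Put $\widehat G(x)=\big(\sum_j\sqrt{x_j}\big)G(x)$. This field is definite on $X$. On $X\setminus C'$ it equals $(x_i^{-1/2})_i$, whose derivative is negative definite.

*Low quantities.* Let $\rho_2(x)=\sum_i\log x_i$. Then $X=\{\rho_2>a_0\}$ for some $a_0$. Choose

$$
a_0<b_0'<a'<\min_{p\in K}\rho_2(F_2(p)).
$$

Apply Lemma 3 to $\widehat G$ and $\rho_2$, with the open set $P$, the levels $b_0'$ and $a'$, and $Z=C'\cap\{\rho_2\ge b_0'\}$. After normalization, we obtain a definite field $G_1$ on $P$. It equals $G$ on $\{\rho_2\ge a'\}$, and it equals $(1/(Lx_i))_i$ wherever $\rho_2$ is sufficiently small.

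*Second inversion.* For every $p\in P$, the function $\rho_2$ tends to $-\infty$ at the boundary of $\Sigma_p$. Hence $G_1$ blows up on $\Sigma_p$. By Lemma 2, its inverse $F_3$ is a normalized definite field on $P$. For $p$ near $K$, we have $G_1(F_2(p))=G(F_2(p))=p$. Therefore $F_3=F_2=F_1$ near $K$, as required.

#### A2.4 Conclusion

We use Whitney's (1934) approximation theorem. A smooth map on an open set can be approximated by a real-analytic map, together with any finite number of derivatives, within any positive continuous tolerance function.

Positivity and condition (3) survive sufficiently small $C^1$ perturbations on each compact set. They therefore survive perturbations within a suitable tolerance function on $P$. Approximating $F_3$ in this way and normalizing gives a real-analytic demand function $P\to P$ that satisfies *negative definiteness* and is arbitrarily close to $F_3$ on $K$, in $C^r$ if desired.

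Finally, for small $\varepsilon$ and $p$ near $K$,

$$
h^\varepsilon(p)=h\big(p/(1-\varepsilon e(p))\big)+\varepsilon\nabla e(p).
$$

As $\varepsilon\to0$, this converges to $h$ on $K$, in $C^r$ if $h$ is $C^r$. Letting $K$ run through a compact exhaustion of $P$ completes the proof. ∎

### A3. Proof of Theorem 2

The "if" part holds because the *weak weak axiom* is preserved under limits. The converse rests on the following lemma. For $p,q\in P$, write

$$
d(p,q)=\max_i\frac{p_i}{q_i}-\min_i\frac{p_i}{q_i}.
$$

**Lemma 6.** *Let $h$ be a demand function that satisfies the weak weak axiom, and let $\varepsilon>0$. Then $h^\varepsilon$ is a demand function that satisfies the strict weak axiom, and it is a homeomorphism of $P$. For each compact $K\subset P$, there is $\gamma>0$ such that*

$$
M_{h^\varepsilon}(p,q)\ge\gamma\,d(p,q)^2\qquad\text{for all }p,q\in K. \tag{12}
$$

*Moreover, $h^\varepsilon\to h$ as $\varepsilon\to0$.*

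*Proof.* Continuity of $h^\varepsilon$ follows from the bound $|h(p,w)|\le w/\min_i p_i$. Strict positivity, the budget identity, and convergence are immediate from (1).

Put $w_p=1-t_pe(p)\ge0$ and $\Delta(p,q)=p\cdot\nabla e(q)-e(p)$. Then

$$
p\cdot h^\varepsilon(q)-1=A(p,q)+t_q\Delta(p,q),
$$

where

$$
A(p,q)=p\cdot h(q,w_q)-w_p+(t_q-t_p)e(p).
$$

We claim that $A(p,q)\ge0$ or $A(q,p)\ge0$. If $w_p,w_q>0$, then $t_p=t_q=\varepsilon$, and the claim follows from the *weak weak axiom*. Otherwise, we can label the points so that $w_p=0$ and $t_p\le t_q$. Then $A(p,q)\ge0$. Consequently,

$$
M_{h^\varepsilon}(p,q)\ge\min\{t_q\Delta(p,q),\ t_p\Delta(q,p)\}.
$$

Let $r_i=p_i/q_i$. The ratio $\Delta(p,q)/e(q)$ is the arithmetic mean of the $r_i$ minus their geometric mean. Replace the largest and the smallest $r_i$ by their geometric mean. This preserves the product and lowers the sum by $(\sqrt{\max r_i}-\sqrt{\min r_i})^2$. Therefore

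$$
\Delta(p,q)\ge\frac{e(q)}{L}\big(\sqrt{\max r_i}-\sqrt{\min r_i}\big)^2 .
$$

The same bound holds with $p$ and $q$ exchanged. On a compact set, the $r_i$, the values of $e$, and the numbers $t_p$ are bounded above and away from zero. This proves (12).

It follows that $M_{h^\varepsilon}(p,q)>0$ unless $p$ and $q$ are proportional. If $q=\lambda p$ with $\lambda>1$, then $q\cdot h^\varepsilon(p)=\lambda>1$. Thus the *strict weak axiom* holds, and in particular $h^\varepsilon$ is injective.

On each $\Sigma_x$, the function $e$ is bounded, so $t_p$ is bounded away from zero. Also,

$$
|\nabla e(p)|\ge\frac1L\Big(\frac{\max_i p_i}{\min_i p_i}\Big)^{1/L}.
$$

Since $h^\varepsilon(p)\ge t_p\nabla e(p)$, the map $h^\varepsilon$ blows up on $\Sigma_x$. By Lemma 1, it maps $P$ onto $P$. By invariance of domain, it is a homeomorphism. ∎

Now let $h$ satisfy the *weak weak axiom*, fix $\varepsilon>0$, and put $g=(h^\varepsilon)^{-1}$. By (2), $g$ is a demand function that satisfies the *weak weak axiom*. Apply Lemma 6 to $g$ with a parameter $\tau>0$, and let

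$$
f=(g^\tau)^{-1}.
$$

Then $f$ is a demand function. As in (2), it inherits the *strict weak axiom* from $g^\tau$.

We show that $f$ is locally $1/2$-Hölder. Let $p,q$ range over a compact set, and write $x=f(p)$ and $y=f(q)$. These bundles also range over a compact subset of $P$. The budget identities give

$$
q\cdot x-1=(q-p)\cdot x=O(|p-q|),\qquad p\cdot y-1=O(|p-q|).
$$

Hence $M_{g^\tau}(x,y)=O(|p-q|)$, and (12) yields $d(x,y)=O(|p-q|^{1/2})$. Furthermore,

$$
\sum_i(q_iy_i)\,\frac{x_i}{y_i}=q\cdot x=1+O(|p-q|),
$$

and the weights $q_iy_i$ sum to one. Every ratio $x_i/y_i$ is therefore $1+O(|p-q|^{1/2})$, so $|x-y|=O(|p-q|^{1/2})$.

Inversion is continuous, in the compact-open topology, on the homeomorphism group of a locally compact and locally connected Hausdorff space (Arens 1946). Since $g^\tau\to g$, we obtain $f\to h^\varepsilon$ as $\tau\to0$. Since $h^\varepsilon\to h$, a diagonal sequence completes the proof. ∎

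### A4. Proof of Corollary 1

Let $(K_n)$ be a compact exhaustion of $P$.

In $\mathcal D^0$, consider the set of $h$ such that $M_h(p,q)>0$ for all $p,q\in K_n$ with $|p-q|\ge1/n$. It is open by compactness. The intersection of these sets over $n$ consists of the functions that satisfy the *strict weak axiom*, and it is dense by Theorem 2.

In $\mathcal D^r$ with $r\ge1$, the set of $h$ that satisfy (3) on $K_n$ is open by compactness. The intersection of these sets consists of the functions that satisfy *negative definiteness*. Every member of $\mathcal D^r$ is tame, so the intersection is dense by Theorem 1. ∎

## References

Aguiar, V. H., P. Hjertstrand, R. Serrano, and Ö. Evren (2025). A rationalization of the weak axiom of revealed preference. arXiv:1906.00296.

Al-Najjar, N. (1993). Non-transitive smooth preferences. *Journal of Economic Theory* 60, 14–41.

Arens, R. (1946). Topologies for homeomorphism groups. *American Journal of Mathematics* 68, 593–610.

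Chiappori, P.-A., and J.-C. Rochet (1987). Revealed preferences and differentiable demand. *Econometrica* 55, 687–691.

Constantin, P., W. E, and E. S. Titi (1994). Onsager's conjecture on the energy conservation for solutions of Euler's equation. *Communications in Mathematical Physics* 165, 207–209.

Debreu, G. (1952). Definite and semidefinite quadratic forms. *Econometrica* 20, 295–300.

Dette, H., S. Hoderlein, and N. Neumeyer (2016). Testing multivariate economic restrictions using quantiles: The example of Slutsky negative semidefiniteness. *Journal of Econometrics* 191, 129–144.

Härdle, W., W. Hildenbrand, and M. Jerison (1991). Empirical evidence on the law of demand. *Econometrica* 59, 1525–1549.

Kannai, Y. (1974). Approximation of convex preferences. *Journal of Mathematical Economics* 1, 101–106.

Kihlstrom, R., A. Mas-Colell, and H. Sonnenschein (1976). The demand theory of the weak axiom of revealed preference. *Econometrica* 44, 971–978.

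Lions, P.-L., B. Perthame, and E. Tadmor (1994). A kinetic formulation of multidimensional scalar conservation laws and related equations. *Journal of the American Mathematical Society* 7, 169–191.

Mas-Colell, A. (1974). Continuous and smooth consumers: Approximation theorems. *Journal of Economic Theory* 8, 305–336.

Mas-Colell, A., M. D. Whinston, and J. R. Green (1995). *Microeconomic Theory*. Oxford University Press.

Quah, J. K.-H. (2006). Weak axiomatic demand theory. *Economic Theory* 29, 677–699.

Samuelson, P. A. (1938). A note on the pure theory of consumer's behaviour. *Economica* 5, 61–71.

Shafer, W. J. (1974). The nontransitive consumer. *Econometrica* 42, 913–919.

Whitney, H. (1934). Analytic extensions of differentiable functions defined in closed sets. *Transactions of the American Mathematical Society* 36, 63–89.
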